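\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\gk{\mathrm{GKdim}}
\def\Hom{\mathrm{Hom}}
\def\hL{\widehat{\Lambda}}
\def\bq{\mathbf{q}}

\begin{document}
\title[Pillows, cones and lens spaces in all dimensions]{Differential smoothness of pillows, cones and lens spaces in all dimensions}
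\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noncommutative pillow, the quantum cones and the quantum lens spaces are shown to be differentially smooth for all values of their deformation parameters, the classical ones included. The same is proved for quantum lens spaces of any dimension and with any weights, and for oriented finite quotients of noncommutative tori and quantum affine spaces. The main tool is the induction of differential forms along a Frobenius extension. It also shows that, in integer Gelfand-Kirillov dimension at least two, every simple affine algebra and every commutative complete intersection is differentially smooth. In particular, differential smoothness does not imply homological smoothness.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A deformed orbifold can carry structures that one expects to find only on a manifold. Brzezi\'nski and Sitarz \cite{BS} express this through {\em differential smoothness}: an affine algebra of integer Gelfand-Kirillov dimension $n$ has this property if it admits a connected $n$-dimensional calculus that is isomorphic to its complex of integral forms. Their main theorem establishes it for three families: the noncommutative pillow $\PP_\theta$ with $\theta$ irrational, the quantum cones $C^N_{q,\kappa}$ with $\kappa\neq0$, and the three-dimensional quantum lens spaces $L_q(N;1,N)$ with $0<q<1$. In each case a known calculus is restricted from a covering algebra, and the proof depends on the covering being principal. Principality fails in the commutative limit. It also fails for the cones with $\kappa=0$, where the restricted calculus is not integrable \cite[Section~4.1]{BS}.

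Other algebras known to be differentially smooth include $\cO(SU_q(2))$ and the standard quantum two-sphere \cite{BEL}, quantum polynomial algebras \cite{KaL}, certain Hopf algebras of dimension two \cite{B15}, and families of ambiskew polynomial rings and down-up algebras \cite{RR1}, \cite{RR2}. Under suitable assumptions the property passes to tensor products and skew polynomial rings \cite{BL}. Its relation to homological smoothness is left open in \cite{BL}, although first-order calculi with free modules of forms on some algebras of infinite global dimension appear in \cite{B16}.

In this article the restrictions on the parameters are removed, and all three families are extended to higher dimensions. We prove:\medskip

\noindent{\bf Theorem~A.} {\em The following algebras are differentially smooth.
\begin{enumerate}
\item The invariants $\cO(\TT^n_\Theta)^G$ of any noncommutative torus, $n\geq2$, under a finite group $G$ of automorphisms that acts with determinant one on the radical of $\Theta$. In particular, the pillow $\cO(\PP_\theta)$ for every $\theta\in\RR$.
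\item The invariants $\cO(\CC^n_\bq)^G$ of any quantum affine space, $n\geq2$, under a finite diagonal subgroup $G$ of $SL_n(\CC)$, and the cones $\cO(C^N_{q,\kappa})$ for all $N\geq1$, $q>0$ and $\kappa\in\RR$.
\item The lens spaces $\cO(L^{2m+1}_q(N;w_0,\ldots,w_m))$ for all $m,N\geq1$, all weights $w_i$ and all $q>0$.
\end{enumerate}}\medskip

The cones with $\kappa\neq0$ are quoted from \cite{BS}, and everything else is proved below. Part (1) and the classical case of part (3) follow from a general result.\medskip

\noindent{\bf Theorem~B.} {\em Let $S$ be a simple affine algebra, let $m\geq0$, and let $A$ be a Frobenius extension of $S[x_1,\ldots,x_m]$. If $\gk(A)$ is an integer not smaller than two, then $A$ is differentially smooth.}\medskip

Theorem~B covers simple algebras ($A=S$) as well as singular hypersurfaces ($S=\CC$). Hence the classical pillow, cones and lens spaces are themselves differentially smooth, and the property does not detect their singularities. The bound on the dimension is sharp, since $\CC[x,y]/\langle xy\rangle$ is not differentially smooth \cite[Example~2.5]{BS}.

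Several ingredients of the proofs are borrowed. Calculi built from inner derivations go back to \cite{DKM}. Example~\ref{ex.sum} adapts the connected sum of Gorenstein algebras \cite{AAM}. The product in Lemma~\ref{lem.ind} is modelled on the usual product on $A\ot_RA$ for a Frobenius extension \cite{Kad}, and twisting by a bicharacter is as in \cite{AST}, \cite{MO}.

We do not know whether the determinant conditions in Theorem~A can be dropped; the one in part (1) is empty when the torus algebra is simple. The calculi constructed here are not claimed to be $*$-calculi. On the lens spaces with $q\neq1$ the modules of forms have the classical ranks, but elsewhere the ranks are in general larger.\medskip

\noindent{\bf Notation.} Algebras are unital and over $\CC$, and {\em affine} means finitely generated. Products of forms are written by juxtaposition, and $\Hom_A$ denotes right $A$-linear maps.

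\section{Integrable calculi and Frobenius extensions}

\subsection{Duality algebras}
A {\em calculus} over $A$ is a differential graded algebra $(\Omega,d)$ with $\Omega^0=A$, in which $\Omega^k$ is spanned by the products $a_0\,da_1\cdots da_k$. Its {\em dimension} is its top non-zero degree. It is {\em connected} if $\ker d|_A=\CC$.

\begin{definition}\label{def.dual}
A graded algebra $\Lambda=\bigoplus_{k=0}^n\Lambda^k$ with $\Lambda^0=A$ is a {\em duality algebra of dimension $n$ over $A$} if:
\begin{enumerate}
\item[(a)] $\Lambda^k=(\Lambda^1)^k$ for $k\geq1$;
\item[(b)] some $\omega$, called a {\em volume form}, freely generates $\Lambda^n$ both as a left and as a right $A$-module;
\item[(c)] for $0<k<n$ the map $\ell^k:\Lambda^k\to\Hom_A(\Lambda^{n-k},\Lambda^n)$, $\ell^k(\alpha)(\beta)=\alpha\beta$, is bijective.
\end{enumerate}
We write $\pi(\omega a)=a$, and call $\omega$ {\em central} if it commutes with $A$.
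\end{definition}

By \cite[Theorem~2.2]{BS}, an $n$-dimensional calculus is {\em integrable} if and only if its underlying graded algebra is a duality algebra. This is the only characterization of integrability that we use. An affine algebra with $\gk(A)=n$ is {\em differentially smooth} if it has a connected integrable calculus of dimension $n$ \cite[Definition~2.4]{BS}.

If $\Lambda$ is a duality algebra and $\tau\in\Lambda^1$ satisfies $\tau^2=0$, then
\begin{equation}\label{inner}
d\alpha=\tau\alpha-(-1)^k\alpha\tau,\qquad\alpha\in\Lambda^k,
\end{equation}
makes $\Lambda$ a differential graded algebra, and $A\,dA$ is a sub-bimodule of $\Lambda^1$. Thus $(\Lambda,d)$ is an integrable calculus as soon as $A\,dA=\Lambda^1$.

Let $F$ be a finite-dimensional duality algebra over $\CC$. We say that a graded algebra $\Lambda$ with $\Lambda^0=A$ is {\em framed by $F$} if $F$ is a graded subalgebra of $\Lambda$ and, for all $k$, a basis of $F^k$ is both a left and a right $A$-basis of $\Lambda^k$. Such a $\Lambda$ is a duality algebra. Indeed, there are bases $\alpha_s$ of $F^k$ and $\beta_s$ of $F^{n-k}$ with
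\begin{equation}\label{frame}
\alpha_s\beta_t=\delta_{st}\,\omega,
\end{equation}
and then $\ell^k(\sum_sa_s\alpha_s)(\beta_t)=a_t\omega$.

\begin{example}\label{ex.sum}
Let $n\geq2$. Take a finite non-empty family of exterior algebras, called {\em blocks}, the $i$-th of them on generators $e_{i1},\ldots,e_{in}$. Identify their units, identify all the top forms $e_{i1}\cdots e_{in}$ with a single element $\omega$, and let generators from different blocks multiply to zero. This gives a duality algebra $F$ over $\CC$.

Suppose that, for each $i$, we have commuting automorphisms $\sigma_{i1},\ldots,\sigma_{in}$ of an algebra $R$, whose product $\nu$ does not depend on $i$. Then $F$ is graded by the automorphism group of $R$, with $e_{ij}$ in degree $\sigma_{ij}$. The smash product $R\ot F$, in which
$$
e_{ij}\,r=\sigma_{ij}(r)\,e_{ij},\qquad r\in R,
$$
is framed by $F$. Its volume form is central if $\nu=\id$.
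\end{example}

\subsection{Induction along a Frobenius extension}
An extension $R\subseteq A$ is {\em Frobenius} if there are an $R$-bimodule map $E:A\to R$ and finitely many $u_i,v_i\in A$ such that
\begin{equation}\label{frob}
\sum_iu_iE(v_ia)=a=\sum_iE(au_i)v_i,\qquad\mbox{for all }a\in A.
\end{equation}
Equivalently, $A$ is a finitely generated projective right $R$-module and $\Hom_R(A,R)\cong A$ as an $R$-$A$-bimodule \cite[Chapter~1]{Kad}. Composites and tensor products of Frobenius maps are again Frobenius maps.

\begin{lemma}\label{lem.inv}
Suppose that a finite group $G$ acts on $A$ by automorphisms that fix $R$ pointwise, and that $E\circ g=E$ for all $g\in G$. Then $E$ restricts to a Frobenius map $A^G\to R$.
\end{lemma}
\begin{proof}
Let $\rho$ be the average over $G$. For $a\in A^G$, applying $\rho$ to \eqref{frob} and using the invariance of $E$ gives \eqref{frob} with $\rho(u_i),\rho(v_i)$ in place of $u_i,v_i$.
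\end{proof}

\begin{lemma}\label{lem.ind}
Let $E:A\to R$ be a surjective Frobenius map. Let $\Lambda$ be a framed duality algebra of dimension $n\geq2$ over $R$ with a central volume form. Set
$$
\hL^0=A,\qquad\hL^k=A\ot_R\Lambda^k\ot_RA\quad(0<k<n),\qquad\hL^n=A\hat\omega,
$$
where $\hat\omega$ is a free central generator. For $\alpha\in\Lambda^k$ and $\beta\in\Lambda^l$ define
$$
(a\ot\alpha\ot b)(c\ot\beta\ot a')=
\begin{cases}
a\ot\alpha E(bc)\beta\ot a',&k+l<n,\\
a\,\pi(\alpha E(bc)\beta)\,a'\,\hat\omega,&k+l=n.
\end{cases}
$$
Then $\hL$ is a duality algebra over $A$, and each $\hL^k$ is finitely generated and projective on both sides. If $\tau\in\Lambda^1$ and $\tau E(1)\tau=0$, then $\hat\tau=1\ot\tau\ot1$ has square zero.
\end{lemma}
\begin{proof}
Since $E$ is a bimodule map, the first formula defines an associative product on $\bigoplus_{k=1}^nA\ot_R\Lambda^k\ot_RA$. Since $\omega$ is central, $\pi$ is a bimodule map. The algebra $\hL$ is obtained by adjoining $A$ and replacing the top component by its image under the $A$-bimodule map $a\ot\gamma\ot a'\mapsto a\pi(\gamma)a'\hat\omega$, so it is associative as well. Taking $b,c$ with $E(bc)=1$ gives condition (a) of Definition~\ref{def.dual}, and (b) is clear.

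Write $\hat\pi(\hat\omega a)=a$. With $\alpha_s,\beta_s$ as in \eqref{frame}, put
$$
\alpha_{is}=1\ot\alpha_s\ot v_i\in\hL^k,\qquad\beta_{is}=u_i\ot\beta_s\ot1\in\hL^{n-k}.
$$
For $\xi=c\ot\beta\ot a'\in\hL^{n-k}$ and $\zeta=a\ot\alpha\ot b\in\hL^k$, equations \eqref{frame} and \eqref{frob} give
\begin{align*}
\sum_{i,s}\beta_{is}\,\hat\pi(\alpha_{is}\xi)&=\sum_iu_i\ot E(v_ic)\beta\ot a'=\xi,\\
\sum_{i,s}\hat\pi(\zeta\beta_{is})\,\alpha_{is}&=\sum_ia\ot\alpha E(bu_i)\ot v_i=\zeta.
\end{align*}
These are finite dual bases on both sides. They also show that $\phi\mapsto\sum_{i,s}\hat\pi(\phi(\beta_{is}))\alpha_{is}$ is inverse to $\ell^k$. The last assertion is immediate from the product rule.
\end{proof}

The equality $A\,dA=\Lambda^1$ is impossible if some bimodule map $\Lambda^1\to A$ sends $\tau$ to $1$. In that situation a calculus can still be found as a subquotient of $\Lambda$.

\begin{lemma}\label{lem.cut}
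Let $\Lambda$ be a duality algebra of dimension $n\geq2$ over $A$ with a central volume form. Suppose that $\Lambda^1=A\tau A$, where $\tau^2=0$. Let $\eps:\Lambda^1\to A$ be a bimodule map with $\eps(\tau)=1$ and with kernel $K$, and let $\eta\in\Lambda^{n-1}$. Assume that:
\begin{enumerate}
\item[(a)] $\eta\alpha=\eps(\alpha)\omega$ and $\alpha\eta=(-1)^{n-1}\eps(\alpha)\omega$, for all $\alpha\in\Lambda^1$;
\item[(b)] $KK=\Lambda^2$;
\item[(c)] $\eta\in K$ if $n=2$.
\end{enumerate}
Then
$$
\Omega=(A\oplus K\oplus\Lambda^2\oplus\cdots\oplus\Lambda^n)/A\eta,
$$
with the differential induced by \eqref{inner}, is an $n$-dimensional integrable calculus.
\end{lemma}
\begin{proof}
Clearly $dA\subseteq K$. If $\sum a_i\tau b_i\in K$, then $\sum a_ib_i=0$, so this element equals $\sum a_i\,db_i$. Hence $K=A\,dA$. By (b), $\Lambda^{k+1}=KK\Lambda^{k-1}\subseteq K\Lambda^k$ for $k\geq2$. Therefore $A\oplus K\oplus\Lambda^2\oplus\cdots\oplus\Lambda^n$ is a calculus.

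By (a), $a\eta$ and $\eta a$ have the same image under $\ell^{n-1}$, so they are equal. Again by (a), $K\eta=\eta K=0$ and
$$
d(a\eta)=\tau a\eta-(-1)^{n-1}a\eta\tau=0.
$$
Thus $A\eta$ is a differential ideal and $\Omega$ is a calculus.

Only $\ell^1$ and $\ell^{n-1}$ remain to be checked. By (a), a form $\alpha\in\Lambda^1$ lies in $K$ precisely when $\ell^1(\alpha)$ vanishes on $\eta$. Since $\Lambda^1=\tau A\oplus K$, left multiplication maps $\Lambda^{n-1}$ onto $\Hom_A(K,\Lambda^n)$. The kernel of this map is $A\eta$: if $\xi K=0$ and $\xi\tau=a\omega$, then $\xi\alpha=\xi\tau\eps(\alpha)=a\eta\alpha$ for all $\alpha\in\Lambda^1$, whence $\xi=a\eta$. For $n\geq3$ these two statements are the bijectivity of $\ell^1$ and $\ell^{n-1}$ for $\Omega$. For $n=2$ they combine to give $K/A\eta\cong\Hom_A(K/A\eta,\Lambda^2)$.
\end{proof}

\subsection{Frobenius extensions of polynomial rings over simple algebras}
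Theorem~B is the case $n=\gk(A)$ of the following statement.

\begin{theorem}\label{thm.frob}
Let $S$ be a simple affine algebra, let $m\geq0$, and let $A$ be an infinite-dimensional Frobenius extension of $R=S[x_1,\ldots,x_m]$. For every $n\geq2$, the algebra $A$ has a connected integrable calculus of dimension $n$, with a central volume form and with finitely generated projective modules of forms.
\end{theorem}
\begin{proof}
{\em Reductions.} A complex division algebra of countable dimension equals $\CC$. Hence the centre of $S$ is $\CC$, and so is the endomorphism algebra of every simple $S$-module. If $S$ is finite dimensional, it is a matrix algebra, and the matrix trace makes $R$ a Frobenius extension of $\CC[x_1,\ldots,x_m]$. We may therefore assume that either $\dim S=\infty$, or $S=\CC$ and $m\geq1$.

The element $E(1)$ is central in $R$, so it belongs to $\CC[x_1,\ldots,x_m]$. If $m\geq1$, choose $k>1+\deg_{x_1}E(1)$. The algebra $R$ is free over $R'=S[x_1^k,x_2,\ldots,x_m]$ with basis $1,x_1,\ldots,x_1^{k-1}$, and the coefficient of $x_1^{k-1}$ is a Frobenius map $E':R\to R'$ with $E'(E(1))=0$. Replacing $R,E$ by $R',E'\circ E$, we may assume in all cases that $E(1)\in\CC$.

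By \eqref{frob}, $E(A)$ is a non-zero idempotent ideal of $R$. Since $S$ is central simple, this ideal has the form $S\ot J$, where $J$ is a non-zero idempotent ideal of $\CC[x_1,\ldots,x_m]$. Such a $J$ is the whole ring, so $E$ is surjective.

{\em A calculus over $R$.} We use Example~\ref{ex.sum} with blocks of two types, and attach a coefficient $r_e\in R$ to each generator $e$.

Blocks of the first type are present when $\dim S=\infty$. Let $g_1,\ldots,g_l$ generate $S$. A simple $S$-module is faithful, hence infinite dimensional. By the Jacobson density theorem some $y\in S$ shifts an arbitrarily long linearly independent sequence in that module, so we can choose $y$ with $1,y,\ldots,y^{n(n+1)^l}$ linearly independent. For $s\in\CC$ set
$$
y_0=y,\qquad y_i=y^{(n+1)^i}+sg_i,\quad i=1,\ldots,l.
$$
For $s=0$, the elements $1$ and $y_i^j$, where $0\leq i\leq l$ and $1\leq j\leq n$, are distinct powers of $y$ from the above list. They therefore remain linearly independent for small $s\neq0$. Fix such an $s$; then the $y_i$ generate $S$. For $i=0,\ldots,l$ take a block with $\sigma_{ij}=\id$ and $r_{e_{ij}}=1+y_i^j$.

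Blocks of the second type are present when $m\geq1$. Choose distinct non-zero numbers $c_1,\ldots,c_n$ with sum zero. Choose a basis $t_1,\ldots,t_m$ of $\CC^m$ such that the first coordinates of the vectors $c_jt_i$ are non-zero and pairwise distinct. For $i=1,\ldots,m$ take a block in which the $j$-th automorphism is the $S$-linear translation $x\mapsto x+c_jt_i$ and all coefficients equal $1$.

The resulting duality algebra $\Lambda$ has a central volume form. Set $\tau=\sum_er_e\,e$. The coefficients in any one block commute with each other and with the generators of that block, so $\tau^2=0$. Moreover,
\begin{equation}\label{unimod}
\sum_er_eR=R,
\end{equation}
because either some $r_e$ equals $1$, or the coprime polynomials $1+y$ and $1+y^2$ occur among the $r_e$.

We claim that the bimodule $M=R\,dR$ contains every generator $e$. The operator $\alpha\mapsto\alpha x_1-x_1\alpha$ preserves $M$. The generators of the second type are its eigenvectors, with distinct eigenvalues, and $dx_1$ is a linear combination of them with non-zero coefficients. Hence they all lie in $M$. Now let $e$ be of the first type. Apply the density theorem to the simple $S\ot S^{op}$-module $S$, whose endomorphisms are scalars. It yields $a_k,b_k\in S$ with $\sum_ka_kb_k=0$ and $\sum_ka_kr_{e'}b_k=\delta_{ee'}$ for all $e'$ of the first type. Then $\sum_ka_k\,db_k=e$, and the claim follows.

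If $r\in R$ and $dr=0$, then $r$ is invariant under translations that span $\CC^m$, so $r\in S$. If $S\neq\CC$, then $r$ also commutes with the generators $y_i$ of $S$. In either case $r\in\CC$.

{\em A calculus over $A$.} Form $\hL$ and $\hat\tau$ as in Lemma~\ref{lem.ind}. Since $E(1)\in\CC$, we have $\hat\tau^2=0$. For $r\in R$, the commutator of $\hat\tau$ with $r$ is $1\ot dr\ot1$. Hence $A\,dA=\hL^1$, and $\hL$ is an integrable calculus.

Choose $b$ with $E(b)=1$, and let $p(a)=E(ab)$. This is a left $R$-linear map $A\to R$ with $p(1)=1$. Suppose that $a\hat\tau=\hat\tau a$. Applying $\id\ot\id\ot p$ gives $a\ot\tau=1\ot\tau p(a)$ in $A\ot_R\Lambda^1=\bigoplus_eAe$. Thus $ar_e\in R$ for all $e$, and \eqref{unimod} implies that $a\in R$. Then $p(a)=a$, so $a\tau=\tau a$ in $\Lambda$, and $a\in\CC$. The calculus is therefore connected.
\end{proof}

\begin{corollary}\label{cor.frob}
An affine algebra $A$ of integer Gelfand-Kirillov dimension at least two is differentially smooth in each of the following cases:
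\begin{enumerate}
\item $A$ is simple;
\item $A$ is commutative, equidimensional and Cohen-Macaulay, and its canonical module is isomorphic to $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1) take $A=S$. In case (2) let $R\subseteq A$ be a Noether normalization. Then $A$ is projective over $R$, and $\Hom_R(A,R)$ is the canonical module of $A$; see \cite[Section~3.3]{BH}. Hence the extension is Frobenius.
\end{proof}

\begin{remark}
Case (2) includes all complete intersections in affine space of dimension at least two. The singular ones have infinite global dimension, so they are differentially smooth without being homologically smooth.
\end{remark}

\section{The noncommutative pillow and toric orbifolds}
Let $\Theta$ be a real antisymmetric $n\times n$ matrix. The algebra $B=\cO(\TT^n_\Theta)$ is generated by invertible elements $U_1,\ldots,U_n$ with $U_jU_k=e^{2\pi i\Theta_{jk}}U_kU_j$. It is a Noetherian domain of Gelfand-Kirillov dimension $n$. The monomials $U^\lambda$, $\lambda\in L=\ZZ^n$, form a basis, and
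$$
U^\lambda U^\mu=\chi(\lambda,\mu)U^\mu U^\lambda,\qquad\chi(\lambda,\mu)=e^{2\pi i\lambda^T\Theta\mu}.
$$
The {\em radical} of $\Theta$ is the lattice $L_0=\{\lambda\in L\mid\chi(\lambda,L)=1\}$, and the corresponding monomials span the centre $Z$ of $B$. The units of $B$ are the non-zero multiples of monomials. Consequently every automorphism of $B$ induces an automorphism of $L$ that preserves $\chi$ and $L_0$.

We use three known facts.
\begin{enumerate}
\item[(i)] A quantum torus whose commutation bicharacter has zero radical is simple \cite[Proposition~1.3]{MP}.
\item[(ii)] If a finite group acts on a simple ring, and all its non-identity elements act by outer automorphisms, then the skew group ring is simple \cite[Theorem~2.3]{Mon}.
\item[(iii)] The invariants of a finite group acting on an affine Noetherian complex algebra form an affine algebra \cite{MS}.
\end{enumerate}

\begin{theorem}\label{thm.torus}
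Let $n\geq2$, and let $G$ be a finite group of automorphisms of $\cO(\TT^n_\Theta)$ that acts on $L_0$ with determinant one. Then $\cO(\TT^n_\Theta)^G$ has a connected integrable calculus of dimension $n$, and it is differentially smooth.
\end{theorem}
\begin{proof}
Choose a $G$-stable complement of $L_0\ot\QQ$ in $L\ot\QQ$, and let $L_1$ be its intersection with $L$. Then $L_0\oplus L_1$ has finite index $k$ in $L$. If $\lambda\in L_1$ and $\chi(\lambda,L_1)=1$, then $k\lambda\in L_0\cap L_1=0$. By (i), the span $B_1$ of the $U^\lambda$, $\lambda\in L_1$, is a simple algebra. We construct three Frobenius maps.

First, let $E_1:B\to ZB_1\cong Z\ot B_1$ be the projection along the remaining monomials. It satisfies \eqref{frob} with the pairs $U^\lambda,(U^\lambda)^{-1}$, where $\lambda$ runs over representatives of $L/(L_0\oplus L_1)$. It commutes with the action of $G$.

Second, $Z$ is a Laurent polynomial algebra in variables $Z_1,\ldots,Z_m$, where $m$ is the rank of $L_0$. By the determinant condition, the K\"ahler form $\varpi=d\log Z_1\wedge\cdots\wedge d\log Z_m$ is $G$-invariant. Let $P=\CC[x_1,\ldots,x_m]$ be a Noether normalization of $Z^G$, and define $J\in Z^G$ by $dx_1\wedge\cdots\wedge dx_m=J\varpi$. The algebra $Z$ is finite and projective over $P$. For a finite surjective morphism of smooth varieties the inverse different is generated by the inverse of the Jacobian \cite[\S10]{Kunz}. This means that
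$$
E_2:Z\to P,\qquad E_2(f)=\mathrm{Tr}_{Z/P}(f/J),
$$
freely generates the $Z$-module $\Hom_P(Z,P)$. Thus $E_2$ is a $G$-invariant Frobenius map.

Third, let $H$ be the image of $G$ in the automorphism group of $B_1$, and let $S=B_1^H$. An inner automorphism of $B_1$ is conjugation by some $U^\lambda$, $\lambda\in L_1$. If it has finite order, then a power of $U^\lambda$ is central in $B_1$, so $\lambda=0$. By (ii), the skew group ring $B_1*H$ is simple. Put $t=\sum_{h\in H}h$. The corner $t(B_1*H)t\cong S$ is simple, and it is affine by (iii). Furthermore, $1=\sum_iu_itv_i$ for some $u_i,v_i\in B_1$, that is,
$$
\sum_iu_i\,h(v_i)=\delta_{h,1},\qquad h\in H.
$$
Applying $h^{-1}$ gives also $\sum_ih^{-1}(u_i)v_i=\delta_{h,1}$. These identities show that $E_3:B_1\to S$, $E_3(b)=\sum_hh(b)$, satisfies \eqref{frob}. Clearly $E_3$ is $G$-invariant.

The composite $(E_2\ot E_3)\circ E_1$ is a $G$-invariant Frobenius map from $B$ to $R=P\ot S=S[x_1,\ldots,x_m]$. By Lemma~\ref{lem.inv}, $B^G$ is a Frobenius extension of $R$. Both $B$ and $B^G$ are finitely generated $R$-modules, so $B^G$ is affine and $\gk(B^G)=\gk(R)=\gk(B)=n$; see \cite[Proposition~5.5]{KL}. Theorem~\ref{thm.frob} completes the proof.
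\end{proof}

The pillow algebra $\cO(\PP_\theta)$ of \cite{BEEK} is the invariant part of $\cO(\TT^2_\theta)$ under $U_j\mapsto U_j^{-1}$.

\begin{corollary}
For every $\theta\in\RR$, the algebra $\cO(\PP_\theta)$ is differentially smooth. So are the invariants of $\cO(\TT^2_\theta)$ under the actions of the subgroups of $SL_2(\ZZ)$ of orders $3$, $4$ and $6$.
\end{corollary}
\begin{proof}
If $\theta$ is irrational, then $L_0=0$. If $\theta$ is rational, then $L_0$ has finite index in $L$, so the determinants on $L_0$ and on $L$ agree.
\end{proof}

\section{Quantum cones}
For non-zero numbers $q_{ij}$, the quantum affine space $\cO(\CC^n_\bq)$ is generated by $z_1,\ldots,z_n$ with $z_iz_j=q_{ij}z_jz_i$ for $i<j$. Let $G$ be a finite group of diagonal matrices, whose exponent divides $N$. The invariant algebra $\cO(\CC^n_\bq)^G$ is a finitely generated module over the quantum affine space generated by the $z_i^N$. Hence it is affine of Gelfand-Kirillov dimension $n$.

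The translations used in Theorem~\ref{thm.frob} do not survive the $\bq$-deformation. We replace them by a $\ZZ^n$-graded construction, which starts from the following algebra.

\begin{lemma}\label{lem.F}
For every $n\geq2$ there exist a finite-dimensional duality algebra $F$ of dimension $n$ over $\CC$, commuting derivations $\delta_1,\ldots,\delta_n$ of $F$ that preserve each $F^k$ and annihilate $\omega$, and elements $\tau\in F^1$, $\eta\in F^{n-1}$, such that:
\begin{enumerate}
\item[(a)] for some $k_i\geq2$, the map $f\mapsto f(\delta)\tau$ is an isomorphism from $\CC[t_1,\ldots,t_n]/\langle t_1^{k_1},\ldots,t_n^{k_n}\rangle$ onto $F^1$;
\item[(b)] the functional $\eps(f(\delta)\tau)=f(0)$ satisfies $\eta\alpha=\eps(\alpha)\omega$ and $\alpha\eta=(-1)^{n-1}\eps(\alpha)\omega$, for all $\alpha\in F^1$;
\item[(c)] if $n=2$, then $\eta\in\delta_1\delta_2F^1$;
\item[(d)] $F$ has an additional $\ZZ^n$-grading in which $\tau$ has degree zero, $\eta$ and $\omega$ are homogeneous, and the degree of $\delta_i$ is the $i$-th basis vector.
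\end{enumerate}
\end{lemma}
\begin{proof}
For $n=2$ take $F^1=\CC[t_1,t_2]/\langle t_1^2,t_2^3\rangle$ and $F^2=\CC\omega$. Define the product of $f,g\in F^1$ to be $\omega$ times the coefficient of $t_1t_2^2$ in $f(-t)g(t)$. This pairing is non-degenerate. Multiplication by $t_i$ is skew-adjoint for it, so it extends by zero to a derivation $\delta_i$ of $F$. All assertions hold with $\tau=1\in F^1$ and $\eta=-t_1t_2^2$.

Let $n\geq3$, and let $\zeta\neq1$ be an $n$-th root of unity. Let $F(\zeta)$ be generated by $\tau,\xi$ in degree one, with the relations
$$
\xi\tau=\zeta\tau\xi,\qquad\tau^n=0,\qquad\xi^2=0.
$$
For $0<k<n$ its $k$-th component has the basis $\tau^k,\tau^{k-1}\xi$, and its top component is spanned by $\omega=\tau^{n-1}\xi$. The products of complementary degrees have antidiagonal invertible matrices in these bases, so $F(\zeta)$ is a duality algebra. The rules $\delta\tau=\xi$, $\delta\xi=0$ respect the relations, since $\xi^2=0$ and $1+\zeta+\cdots+\zeta^{n-1}=0$. They define a derivation with $\delta\omega=0$. The element $\eta=\zeta^{-1}\tau^{n-2}\xi$ satisfies
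$$
\eta\tau=\omega,\qquad\tau\eta=\zeta^{-1}\omega,\qquad\eta\xi=\xi\eta=0.
$$
Put $\zeta_1=\cdots=\zeta_{n-1}=e^{2\pi i/n}$ and $\zeta_n=(-1)^{n-1}e^{2\pi i/n}$. These are $n$-th roots of unity different from $1$, and their product is $(-1)^{n-1}$. Let $F$ be the Segre product,
$$
F^k=F(\zeta_1)^k\ot\cdots\ot F(\zeta_n)^k,
$$
with componentwise multiplication. It is a duality algebra. Let $\delta_i$ act on the $i$-th factor, let $\tau,\eta,\omega$ be the tensor products of the corresponding elements, and grade $F$ by the number of letters $\xi$ in each factor. Then (a) holds with $k_i=2$, and (b) and (d) follow from the formulae above.
\end{proof}

\begin{theorem}\label{thm.cone}
Let $n\geq2$, and let $G$ be a finite diagonal subgroup of $SL_n(\CC)$. For all $\bq$, the algebra $\cO(\CC^n_\bq)^G$ has a connected integrable calculus of dimension $n$, hence it is differentially smooth.
\end{theorem}
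\begin{proof}
We first treat the commutative algebra $A=\CC[z_1,\ldots,z_n]^G$.

{\em The Frobenius map.} Let $N\geq3$ be a multiple of the exponent of $G$. Set $x_i=z_i^N$, $R=\CC[x_1,\ldots,x_n]$ and $\gamma=(N-1,\ldots,N-1)$. The monomials $z^\lambda$, $0\leq\lambda\leq\gamma$, form an $R$-basis of $\CC[z_1,\ldots,z_n]$. The coefficient of $z^\gamma$ is a Frobenius map $E$, with the pairs $z^\lambda,z^{\gamma-\lambda}$. Since $G\subseteq SL_n(\CC)$, the element $b=z_1\cdots z_n$ is invariant, and hence so is $E$. By Lemma~\ref{lem.inv}, $E:A\to R$ is a Frobenius map, whose pairs $u_i,v_i$ are the invariant ones among the above. With $c=b^{N-2}$ we have
\begin{equation}\label{Ebc}
E(1)=E(b)=E(c)=0,\qquad E(bc)=1.
\end{equation}

{\em The calculus.} Take $F$ from Lemma~\ref{lem.F}. Let $\Lambda$ be the differential operator ring obtained by adjoining to $F$ the commuting variables $x_i$, in degree zero, subject to $\alpha x_i-x_i\alpha=\delta_i(\alpha)$. It is framed by $F$ over $R$, its volume form is central, and
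\begin{equation}\label{taylor}
\alpha r=\sum_\mu\frac1{\mu!}\,(\partial^\mu r)\,\delta^\mu(\alpha),\qquad\alpha\in F,\ r\in R,
\end{equation}
where $\partial_i=\partial/\partial x_i$. By Lemma~\ref{lem.F}(a), $\Lambda^1=R\tau R$. By \eqref{taylor}, $\eps$ extends to a bimodule map $\Lambda^1\to R$. The two identities in Lemma~\ref{lem.F}(b) extend to all $\alpha\in\Lambda^1$, by right and left linearity respectively.

Let $\hL$ be the induced algebra of Lemma~\ref{lem.ind}. Then $\hL^1=A\hat\tau A$, and $\hat\tau^2=0$ since $E(1)=0$. Define
$$
\hat\eps(a\ot\alpha\ot a')=a\,\eps(\alpha)\,a',\qquad K=\ker\hat\eps,\qquad\hat\eta=\sum_iu_i\ot\eta\ot v_i.
$$
We verify the assumptions of Lemma~\ref{lem.cut}. By \eqref{frob},
\begin{align*}
\hat\eta\,(a\ot\alpha\ot a')&=\sum_iu_iE(v_ia)\,\eps(\alpha)\,a'\hat\omega=a\eps(\alpha)a'\hat\omega,\\
(a\ot\alpha\ot a')\,\hat\eta&=(-1)^{n-1}\sum_ia\,\eps(\alpha)\,E(a'u_i)v_i\hat\omega=(-1)^{n-1}a\eps(\alpha)a'\hat\omega,
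\end{align*}
which is (a). For $\alpha,\beta\in\Lambda^1$, the elements
$$
1\ot\alpha\ot b-\eps(\alpha)b\ot\tau\ot1\qquad\mbox{and}\qquad c\ot\beta\ot1-1\ot\tau\ot c\,\eps(\beta)
$$
lie in $K$. By \eqref{Ebc}, their product is $1\ot\alpha\beta\ot1$, or $\pi(\alpha\beta)\hat\omega$ when $n=2$. Such products generate the bimodule $\hL^2$, which gives (b). Assumption (c) follows from Lemma~\ref{lem.F}(c). Thus Lemma~\ref{lem.cut} yields an $n$-dimensional integrable calculus $\Omega$ over $A$.

{\em Connectedness.} Let $Q$ be the quotient of $\Lambda^1$ by the $R$-span of the $\delta^\mu\tau$ with $|\mu|\geq2$. By \eqref{taylor}, $Q$ is a bimodule, and it has the left basis $\tau,\delta_1\tau,\ldots,\delta_n\tau$. Suppose that $da=0$ in $\Omega$. Then $\hat\tau a-a\hat\tau$ is zero if $n\geq3$, and it lies in $A\hat\eta$ if $n=2$. In the latter case $\eta$ vanishes in $Q$. So in both cases $a\ot\tau\ot1=1\ot\tau\ot a$ in $A\ot_RQ\ot_RA$. Applying the map $p:A\to R$, $p(a')=E(a'bc)$, to the last factor gives
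$$
a\ot\tau=p(a)\ot\tau+\sum_i\partial_i\big(p(a)\big)\ot\delta_i\tau.
$$
Hence $a=p(a)$ lies in $R$ and all its partial derivatives vanish, so $a\in\CC$.

{\em The deformation.} Give $A$ its usual $\ZZ^n$-grading, written $|\cdot|$, and multiply the grading of Lemma~\ref{lem.F}(d) by $N$. Then $\Lambda$ is a graded algebra and $E$ has degree $-\gamma$. The rules
$$
|a\ot\alpha\ot a'|=|a|+|\alpha|+|a'|+(k-1)\gamma\quad(\alpha\in\Lambda^k),\qquad|\hat\omega|=|\omega|+(n-1)\gamma
$$
make $\hL$ a $\ZZ^n$-graded algebra. Both $\hat\tau$ and $\hat\eps$ have degree zero, and $\hat\eta$ is homogeneous. So $\Omega$ is $\ZZ^n$-graded and $d$ has degree zero.

Let $\psi$ be the bicharacter of $\ZZ^n$ whose value on the $i$-th and $j$-th basis vectors is $q_{ij}$ if $i<j$, and is $1$ otherwise. Define a new product on $\Omega$ by $\alpha*\beta=\psi(|\alpha|,|\beta|)\,\alpha\beta$. It turns $A$ into $\cO(\CC^n_\bq)^G$. Products of homogeneous elements change only by non-zero scalars, and $d$ has degree zero. Hence $(\Omega,*,d)$ is a connected calculus with volume form $\hat\omega$.

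Each $\Omega^k$ is a finitely generated right module, because $K$ is a direct summand of $\hL^1$. For either product, the module maps $\Omega^{n-k}\to\Omega^n$ are therefore finite sums of homogeneous ones. The assignment
$$
\phi\mapsto\big[\beta\mapsto\psi(|\phi|,|\beta|)\,\phi(\beta)\big]
$$
is a bijection from the homogeneous module maps for the old product to those for the new one. It sends left multiplication by $\alpha$ to left $*$-multiplication by $\alpha$. Thus the maps $\ell^k$ remain bijective, and the deformed calculus is integrable.
\end{proof}

The cone algebra $\cO(C^N_{q,\kappa})$ is the subalgebra generated by $zz^*$, $z^N$ and $z^{*N}$ in the quantum disc algebra, which is defined by the relation $z^*z-qzz^*=\kappa$; see \cite[Section~4.1]{BS}.

\begin{corollary}
The algebra $\cO(C^N_{q,\kappa})$ is differentially smooth for all $N\geq1$, $q>0$ and $\kappa\in\RR$.
\end{corollary}
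\begin{proof}
For $\kappa\neq0$ this is \cite[Theorem~4.1]{BS}. For $\kappa=0$ the disc is the quantum plane, and the cone is its invariant part under $\mathrm{diag}(e^{2\pi i/N},e^{-2\pi i/N})$. So Theorem~\ref{thm.cone} applies.
\end{proof}

\section{Integrable differential calculi over quantum lens spaces}
Let $m\geq1$, $n=2m+1$ and $q>0$. The algebra $B=\cO(S_q^{2m+1})$ of \cite{VS} is the $*$-algebra generated by $z_0,\ldots,z_m$ with the relations
\begin{gather*}
z_iz_j=qz_jz_i\quad(i<j),\qquad z_iz_j^*=qz_j^*z_i\quad(i\neq j),\\
z_iz_i^*=z_i^*z_i+(q^{-2}-1)\sum_{j>i}z_jz_j^*,\qquad\sum_jz_jz_j^*=1.
\end{gather*}
It is $\ZZ^{m+1}$-graded, with $z_i$ in degree the $i$-th basis vector and $z_i^*$ in the opposite degree. Thus $t\in(\CC^\times)^{m+1}$ acts on $B$ by the automorphism that multiplies degree $\lambda$ by $t^\lambda$. The lens space algebra
$$
A=\cO(L_q^{2m+1}(N;w_0,\ldots,w_m))
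$$
consists of the invariants of $z_j\mapsto e^{2\pi iw_j/N}z_j$, where the $w_j$ are arbitrary integers; see \cite{HS}, \cite{BSz}. The spaces considered in \cite{BS} have $m=1$ and weights $(1,N)$.

Put $h_i=\sum_{j\geq i}z_jz_j^*$, so that $h_0=1$ and $h_{m+1}=0$. These elements commute with each other, and
\begin{equation}\label{h}
\begin{gathered}
z_iz_i^*=h_i-h_{i+1},\qquad z_i^*z_i=h_i-q^{-2}h_{i+1},\\
z_ih_j=q^2h_jz_i\quad(i<j),\qquad z_ih_j=h_jz_i\quad(i\geq j).
\end{gathered}
\end{equation}
Write $z^\lambda$ for the ordered monomial whose $i$-th factor is $z_i^{\lambda_i}$ if $\lambda_i\geq0$, and $(z_i^*)^{-\lambda_i}$ otherwise. By \eqref{h}, the component of $B$ of degree $\lambda$ is $\CC[h_1,\ldots,h_m]z^\lambda$. The assignment $z_i^*\mapsto z_i^{-1}(h_i-h_{i+1})$ defines a homomorphism from $B$ to the quantum torus on $h_1,\ldots,h_m,z_0,\ldots,z_m$ with the above commutation rules. The images of the elements $h^\mu z^\lambda$ are linearly independent. Hence these elements form a basis of $B$, and $B$ is a domain.

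The algebra $A$ is generated by the $h_j$ and the invariant $z^\lambda$ with all $|\lambda_i|\leq N$, so it is affine. It lies in a quantum torus of rank $n$, and it contains the quantum affine space on the $h_j$ and the $z_i^N$. Consequently $\gk(A)=n$.

\begin{theorem}\label{thm.lens}
For all $m,N\geq1$, all weights and all $q>0$, the algebra $A$ has a connected integrable calculus of dimension $n=2m+1$, hence it is differentially smooth. If $q\neq1$, the module of $k$-forms can be taken free of rank $\binom nk$ on both sides.
\end{theorem}
\begin{proof}
Suppose first that $q=1$. The cyclic group acts diagonally and with determinant one on the polynomial ring in the $z_j,z_j^*$. By the first step in the proof of Theorem~\ref{thm.cone}, its invariants form a Frobenius extension of a polynomial ring. They are therefore Cohen-Macaulay with trivial canonical module. The domain $A$ is their quotient by the non-zero-divisor $\sum_jz_jz_j^*-1$, so it has the same properties, and Corollary~\ref{cor.frob} applies.

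Now let $q\neq1$. Consider the following elements of $A$:
$$
X=z_0^N,\qquad Y=z_0^{*N},\qquad y=X^{n+1}z_m^N.
$$
Choose positive numbers $\rho,t_0,\ldots,t_{m-1}$ which, together with $q$, are multiplicatively independent. Set $t_m=t_0^{-(n+1)}$ and $t=(t_0,\ldots,t_m)$. Let $\sigma_1$ be the automorphism of $A$ given by $(\rho,1,\ldots,1)$, and for $j=2,\ldots,n$ let $\sigma_j$ be the one given by $t^j$. Then $\sigma_j(y)=y$ for $j\geq2$.

Let $\Lambda$ be the algebra of Example~\ref{ex.sum} with a single block $e_1,\ldots,e_n$ and these automorphisms. Put
$$
\tau=(1+y)e_1+e_2+\cdots+e_n.
$$
Since $e_2,\ldots,e_n$ commute with $y$, we have $\tau^2=0$. It remains to prove that $M=A\,dA$ equals $\Lambda^1$, and that the calculus is connected.

The form $\tau$ is the sum of the $n+1$ forms $e_1,ye_1,e_2,\ldots,e_n$. Each of these forms $\alpha$ satisfies $\alpha X=c_\alpha X\alpha$, where the $c_\alpha$ are, respectively,
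$$
\rho^N,\quad\rho^Nq^{-N^2},\quad t_0^{2N},\ \ldots,\ t_0^{nN}.
$$
These numbers are pairwise distinct and different from $1$. For $k=1,\ldots,n+1$,
$$
X^{n+1-k}\,d(X^k)=\sum_\alpha(c_\alpha^k-1)\,X^{n+1}\alpha.
$$
The matrix $(c_\alpha^k-1)$ is invertible, since its determinant is the Vandermonde determinant of the numbers $1$ and $c_\alpha$. Hence $X^{n+1}e_j\in M$ for all $j$.

As $y\in AX^{n+1}$, it follows that $ye_1\in M$. Since $M$ is a bimodule, it then contains the commutator of $\tau-ye_1=e_1+\cdots+e_n$ with every element of $A$. The same Vandermonde argument, applied to this form and to the powers of $Y$, shows that $Y^{n+1}e_j\in M$. So the left ideal $\{a\in A\mid ae_j\in M\}$ contains $X^{n+1}$ and $Y^{n+1}$. With $l=N(n+1)$, by \eqref{h} it also contains
$$
X^{n+1}Y^{n+1}=\prod_{i=0}^{l-1}(1-q^{2i}h_1)\qquad\mbox{and}\qquad Y^{n+1}X^{n+1}=\prod_{i=1}^{l}(1-q^{-2i}h_1).
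$$
These polynomials are coprime, because $q$ is not a root of unity. Therefore $e_j\in M$ for all $j$, and $\Lambda$ is an integrable calculus.

Suppose that $a\neq0$ and $da=0$. The coefficient of $e_2$ gives $\sigma_2(a)=a$. By the choice of $t$, this means that $a=\sum_ka_k$, where $a_k$ has degree $k\mu$ and $\mu=(n+1,0,\ldots,0,1)$. The coefficient of $e_1$ gives
$$
\sum_k\rho^{(n+1)k}(a_k+ya_k)=\sum_k(a_k+a_ky),
$$
and $y$ has degree $N\mu$. Comparing the lowest components shows that the least $k$ with $a_k\neq0$ is $0$. Let $s\geq0$ be the greatest such $k$, and write $a_s=f(h_1,\ldots,h_m)z^{s\mu}$. Comparing the highest components gives $\rho^{(n+1)s}ya_s=a_sy$. The element $y$ commutes with $z^{s\mu}$, as both are proportional to powers of $z^\mu$. By \eqref{h} we obtain
$$
\rho^{(n+1)s}f(q^{2l}h_1,\ldots,q^{2l}h_m)=f(h_1,\ldots,h_m).
$$
Since $\rho$ and $q$ are multiplicatively independent, $s=0$ and $f$ is constant. Thus $a\in\CC$, and the calculus is connected.
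\end{proof}

\begin{remark}
The case $N=1$ shows that all odd-dimensional quantum spheres $S_q^{2m+1}$, $m\geq1$, are differentially smooth. The proof applies without change to the invariants of any finite subgroup of $(\CC^\times)^{m+1}$, with $N$ equal to its exponent.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AAM} H.~Ananthnarayan, L.L.~Avramov and W.F.~Moore, {\em Connected sums of Gorenstein local rings}, J. Reine Angew. Math. 667 (2012), 149--176.
\bibitem{AST} M.~Artin, W.~Schelter and J.~Tate, {\em Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. 44 (1991), 879--895.
\bibitem{BEEK} O.~Bratteli, G.A.~Elliott, D.E.~Evans and A.~Kishimoto, {\em Non-commutative spheres I}, Internat. J. Math. 2 (1991), 139--166.
\bibitem{BH} W.~Bruns and J.~Herzog, {\em Cohen-Macaulay Rings}, Cambridge University Press, 1993.
\bibitem{B15} T.~Brzezi\'nski, {\em Differential smoothness of affine Hopf algebras of Gelfand-Kirillov dimension two}, Colloq. Math. 139 (2015), 111--119.
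\bibitem{B16} T.~Brzezi\'nski, {\em Noncommutative differential geometry of generalized Weyl algebras}, SIGMA 12 (2016), 059.
\bibitem{BEL} T.~Brzezi\'nski, L.~El Kaoutit and C.~Lomp, {\em Non-commutative integral forms and twisted multi-derivations}, J. Noncommut. Geom. 4 (2010), 281--312.
\bibitem{BL} T.~Brzezi\'nski and C.~Lomp, {\em Differential smoothness of skew polynomial rings}, J. Pure Appl. Algebra 222 (2018), 2413--2426.
\bibitem{BS} T.~Brzezi\'nski and A.~Sitarz, {\em Smooth geometry of the noncommutative pillow, cones and lens spaces}, J. Noncommut. Geom. 11 (2017), 413--449; arXiv:1410.6587.
\bibitem{BSz} T.~Brzezi\'nski and W.~Szyma\'nski, {\em The $C^*$-algebras of quantum lens and weighted projective spaces}, arXiv:1603.04678.
\bibitem{DKM} M.~Dubois-Violette, R.~Kerner and J.~Madore, {\em Noncommutative differential geometry of matrix algebras}, J. Math. Phys. 31 (1990), 316--322.
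\bibitem{HS} J.H.~Hong and W.~Szyma\'nski, {\em Quantum lens spaces and graph algebras}, Pacific J. Math. 211 (2003), 249--263.
\bibitem{Kad} L.~Kadison, {\em New Examples of Frobenius Extensions}, University Lecture Series 14, Amer. Math. Soc., 1999.
\bibitem{KaL} S.~Kara\c cuha and C.~Lomp, {\em Integral calculus on quantum exterior algebras}, Int. J. Geom. Methods Mod. Phys. 11 (2014), 1450026.
\bibitem{KL} G.R.~Krause and T.H.~Lenagan, {\em Growth of Algebras and Gelfand-Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.
\bibitem{Kunz} E.~Kunz, {\em K\"ahler Differentials}, Vieweg, 1986.
\bibitem{MO} S.~Majid and R.~Oeckl, {\em Twisting of quantum differentials and the Planck scale Hopf algebra}, Comm. Math. Phys. 205 (1999), 617--655.
\bibitem{MP} J.C.~McConnell and J.J.~Pettit, {\em Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) 38 (1988), 47--55.
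\bibitem{Mon} S.~Montgomery, {\em Fixed Rings of Finite Automorphism Groups of Associative Rings}, Lecture Notes in Math. 818, Springer, 1980.
\bibitem{MS} S.~Montgomery and L.W.~Small, {\em Fixed rings of Noetherian rings}, Bull. London Math. Soc. 13 (1981), 33--38.
\bibitem{RR1} A.~Rubiano and A.~Reyes, {\em Noncommutative differential geometry of ambiskew polynomial rings}, arXiv:2604.12727.
\bibitem{RR2} A.~Rubiano and A.~Reyes, {\em Noncommutative differential geometry of generalized down-up algebras}, arXiv:2611.36636.
\bibitem{VS} L.L.~Vaksman and Ya.S.~Soibelman, {\em Algebra of functions on the quantum group $SU(n+1)$ and odd-dimensional quantum spheres}, Leningrad Math. J. 2 (1991), 1023--1042.
\end{thebibliography}

\end{document}
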